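\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Norm Convergence of the AGM Iteration]{Norm Convergence of the Arithmetic-Geometric Mean Iteration on Unital $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nussbaum and Cohen showed in 1988 that the iterates of $(a,b)\mapsto\big(\frac12(a+b),\exp\frac12(\log a+\log b)\big)$, for positive invertible operators $a,b$ on a Hilbert space, converge in the strong operator topology. We prove that they converge in norm, so that this arithmetic-geometric mean exists in every unital $C^*$-algebra. The same holds for a wide class of iterations in several variables built from power means, and the limits are real analytic. We then show that for $\alpha\leq a,b\leq\beta$ the arithmetic-geometric iteration reaches accuracy $\ve$ in $O(1+\log^3(\beta/\alpha)+\log\log(1/\ve))$ steps, whatever the dimension. The proofs rest on a second monotone quantity for the iteration, which has a pole just above the spectrum.
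\end{abstract}

\maketitle

\section{Introduction}
The arithmetic-geometric mean of Gauss is the common limit obtained by repeatedly replacing two positive numbers with their arithmetic and geometric means. This process and its analogues for other numerical means are well understood \cite{BB}, \cite{Pa}. R.\ D.\ Nussbaum and J.\ E.\ Cohen \cite{NC} studied the noncommutative version
\begin{equation}\label{E:agm}
a_{n+1}=\frac{a_n+b_n}{2},\qquad b_{n+1}=\exp\Big(\frac{\log a_n+\log b_n}{2}\Big),
\end{equation}
in which $a_0,b_0$ are positive invertible operators on a Hilbert space, along with generalizations to more variables. Operator concavity of the logarithm makes $\log a_n+\log b_n$ an increasing sequence, and from this they obtained a common limit of $a_n$ and $b_n$ in the strong operator topology. Convergence in norm for an arbitrary pair in infinite dimensions was left open, and we know of no answer since. Strong convergence does not tell us whether the limit belongs to the $C^*$-algebra generated by $a_0$ and $b_0$, or whether it depends continuously on them. For matrices, it gives no bound independent of the size on the number of steps needed.

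Our main goal is to prove norm convergence, in every unital $C^*$-algebra and uniformly on order intervals. The corresponding difficulty for the Karcher mean, which was first constructed for operators as a strong limit \cite{LL14}, was overcome by Y.\ Lim and M.\ P\'alfia \cite{LP} and by J.\ Lawson \cite{La19}. Both solutions use contractivity for the Thompson metric, and nonexpansiveness also underlies the theory of iterated means in \cite[Section 6]{LL08}. These estimates come from the monotonicity of the means involved, whereas the second mean in (\ref{E:agm}) does not preserve order. Recent work on iterations of other operator and matrix means can be found in \cite{HW}, \cite{KM}, \cite{NO}.

We keep the monotone quantity of Nussbaum and Cohen and add a second one. If $s$ lies above the spectra of $\log a_0$ and $\log b_0$, and $\kappa(x)=\pi^{-2}x-(s-x)^{-1}$, then $\kappa(\log a_n)+\kappa(\log b_n)$ also increases with $n$. But $\kappa$ is a \emph{decreasing} function near $s$. On a bounded orbit defined for all $n\in\mathbb{Z}$ the two inequalities therefore allow no motion at the top of the spectrum, and it follows that they allow none at all. The use of an operator convex function to strengthen a convergence statement has a precedent, in a different setting, in work of L.\ G.\ Brown \cite{Br}.

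In Section 3 we isolate the two inequalities and verify them for power means and for all means lying between the harmonic and arithmetic means. In Section 4 we show that bounded two-sided orbits are constant. Section 5 derives norm convergence (Theorem \ref{T:main}). The result covers (\ref{E:agm}), the Gauss iteration of any two power means, and iterations in any number of variables. Section 6 shows that the limit is real analytic. In Section 7 we give a separate, quantitative proof for (\ref{E:agm}), with explicit constants (Theorem \ref{T:rate}). Section 8 collects properties of the limit, and an appendix proves the concavity result used in Section 3.

\section{Preliminaries}
Throughout, $\A$ is a unital $C^*$-algebra, $\Omega$ is its cone of positive invertible elements, and $\mathcal{B}(E)$ is the algebra of bounded operators on a Hilbert space $E$. We identify scalars with multiples of the identity. For numbers $0<\alpha\leq\beta$ we write $[\alpha,\beta]=\{a\in\A:\alpha\leq a\leq\beta\}$. For $\Ba=(a_1,\ldots,a_k)\in\A^k$ we set
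$$\Vert\Ba\Vert=\max_j\Vert a_j\Vert,\qquad \diam\Ba=\max_{i,j}\Vert a_i-a_j\Vert.$$
Tuples of self-adjoint elements are ordered coordinatewise.

A \emph{weight} is a tuple of nonnegative numbers with sum $1$. A $k\times k$ matrix $W$ whose rows are weights acts on $\A^k$ by $(W\Ba)_i=\sum_jW_{ij}a_j$, and this action preserves order. We call $W$ \emph{regular} if all rows of $W^n$ converge to the same weight $u$, the \emph{stationary weight}. In this case $uW=u$. By the Perron-Frobenius theorem $W$ is regular whenever some power of it has only positive entries.

For self-adjoint $x$ and real $s$ we write $x<s$ if $s-x\in\Omega$, and then put
$$R_s(x)=(s-x)^{-1}.$$
The map $R_s$ is operator monotone and operator convex; see \cite[Chapter V]{Bh} for these notions. The resolvent identity
\begin{equation}\label{E:res}
R_s(x)-R_s(y)=R_s(x)(x-y)R_s(y)=R_s(y)(x-y)R_s(x)
\end{equation}
shows that on the set $\{x\leq s-\delta\}$, $\delta>0$, the map $R_s$ is Lipschitz with constant $\delta^{-2}$ and, in $\mathcal{B}(E)$, strongly continuous.

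We need two standard estimates. The first is
\begin{equation}\label{E:log}
\Vert\log a-\log b\Vert\leq\Vert a-b\Vert\qquad\mbox{for }a,b\geq1,
\end{equation}
which follows from $\log a=\int_0^\infty\big((1+v)^{-1}-(a+v)^{-1}\big)dv$. For the second, let $x,z$ be self-adjoint with $x\pm z\leq K$. By Duhamel's formula the second derivative of $\sigma\mapsto e^{x+\sigma z}$ has norm at most $e^K\Vert z\Vert^2$ for $|\sigma|\leq1$. Hence
\begin{equation}\label{E:exp}
\big\Vert\tfrac12(e^{x+z}+e^{x-z})-e^x\big\Vert\leq\tfrac12e^K\Vert z\Vert^2.
\end{equation}

\section{Means and Their Types}
Our arguments pass from one $C^*$-algebra to another, so we regard a mean as being defined on all of them at once.

\begin{definition}\label{D:mean}
A \emph{$k$-mean} $M$ with weight $w$ assigns to every unital $C^*$-algebra a map $M:\Omega^k\to\Omega$, subject to the following conditions.
\begin{itemize}
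\item[(M1)] $M$ commutes with unital $*$-homomorphisms.
\item[(M2)] $M$ carries $[\alpha,\beta]^k$ into $[\alpha,\beta]$ for all $0<\alpha\leq\beta$.
\item[(M3)] For all $0<\alpha\leq\beta$ there is a constant $c$, independent of the algebra, such that $\Vert M(\Ba)-\sum_jw_ja_j\Vert\leq c(\diam\Ba)^2$ on $[\alpha,\beta]^k$.
\end{itemize}
\end{definition}

\begin{example}\label{Ex:power}
The \emph{power mean} with exponent $r\in\mathbb{R}$ and weight $w$ is
$$\Big(\sum_jw_ja_j^r\Big)^{1/r}\quad(r\neq0),\qquad\exp\Big(\sum_jw_j\log a_j\Big)\quad(r=0).$$
Conditions (M1) and (M2) are clear. For (M3), write the mean as $f^{-1}(\sum_jw_jf(a_j))$. By the holomorphic functional calculus, the first two derivatives of the maps induced by $f$ and $f^{-1}$ are bounded on the relevant order intervals, independently of $\A$. Taylor's formula at $\bar a=\sum_jw_ja_j$ gives $\sum_jw_jf(a_j)=f(\bar a)+O((\diam\Ba)^2)$, and we apply the Lipschitz map $f^{-1}$. Note that each coordinate projection is a power mean, with any exponent we like.
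\end{example}

For $q\leq0$ we define an increasing function $\varphi=\varphi_q$ on $(0,\infty)$ by $\varphi_0(t)=\log t$ and $\varphi_q(t)=-t^q$ for $q<0$.

\begin{definition}\label{D:type}
A $k$-mean $M$ with weight $w$ has \emph{type $q$} if there is a constant $C>0$ with the following property. For every $\A$, every $\Ba\in\Omega^k$ and every $t>\Vert\Ba\Vert$, the elements $x_j=\varphi(a_j)$, $x=\varphi(M(\Ba))$ and the number $s=\varphi(t)$ satisfy
\begin{itemize}
\item[(T1)] $x\geq\sum_jw_jx_j$;
\item[(T2)] $R_s(x)-\sum_jw_jR_s(x_j)\leq Ct^{-2q}\big(x-\sum_jw_jx_j\big)$.
\end{itemize}
\end{definition}

The resolvents exist by (M2). In the presence of (T1), condition (T2) says that for every $C'\geq Ct^{-2q}$,
\begin{equation}\label{E:kappa}
\kappa(x)\geq\sum_jw_j\kappa(x_j),\qquad\mbox{where }\kappa(z)=C'z-R_s(z).
\end{equation}

\begin{lemma}\label{L:comp}
Let $M$ be an $l$-mean with weight $v$, and let $N_1,\ldots,N_l$ be $k$-means with weights $w^{1},\ldots,w^{l}$. Then $M(N_1,\ldots,N_l)$ is a $k$-mean with weight $\sum_iv_iw^{i}$. If $M$ and all the $N_i$ have type $q$, so does the composite.
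\end{lemma}

\begin{proof}
Conditions (M1) and (M2) are immediate. On $[\alpha,\beta]^k$ we have $\diam\Ba\leq\beta-\alpha$, so by (M3) the tuple $(N_i(\Ba))_i$ has diameter $O(\diam\Ba)$. Thus (M3) for $M$ and the $N_i$ gives (M3) for the composite. Finally, $\Vert N_i(\Ba)\Vert\leq\Vert\Ba\Vert$ by (M2). Using the largest of the constants $C$, we may therefore apply (T1) and (\ref{E:kappa}) first to $M$ and then to each $N_i$, with the same $t$.
\end{proof}

\begin{proposition}\label{P:power}
Let $q\leq0$. A power mean with exponent $r$ has type $q$ if $r=q$ or $r\geq-q$. For $q=0$ and $r=1$ one may take $C=\pi^{-2}$.
\end{proposition}

\begin{proof}
If $r=q$, then $x=\sum_jw_jx_j$ and (T2) is the operator convexity of $R_s$. In the remaining cases $r>0$. Put $y_j=(a_j/t)^r$ and $y=\sum_jw_jy_j$. These elements have spectrum in $(0,1)$, and
$$x_j=s+\gamma g(y_j),\qquad x=s+\gamma g(y),$$
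where $g=\log$ and $\gamma=1/r$ if $q=0$, while $g(y)=1-y^{-\theta}$, $\theta=-q/r\in(0,1]$ and $\gamma=t^q$ if $q<0$. By Lemma \ref{L:concave} of the appendix, $g$ and $C_0g+1/g$ are operator concave on $(0,1)$ for a constant $C_0$ depending only on $g$, and $C_0=\pi^{-2}$ for the logarithm. Concavity of $g$ gives (T1). For $C'=C_0\gamma^{-2}$ we have
$$\kappa(s+\gamma g(y))=C's+\gamma^{-1}\big(C_0g(y)+g(y)^{-1}\big),$$
so (\ref{E:kappa}) holds for this $C'$. This is (T2), with $C=C_0r^2$ if $q=0$ and $C=C_0$ if $q<0$.
\end{proof}

\begin{proposition}\label{P:between}
Suppose that $M$ satisfies {\rm(M1)} and, for some weight $w$,
\begin{equation}\label{E:HA}
\Big(\sum_jw_ja_j^{-1}\Big)^{-1}\leq M(\Ba)\leq\sum_jw_ja_j.
\end{equation}
Then $M$ is a mean of type $-1$ with weight $w$.
\end{proposition}

\begin{proof}
Conditions (M2) and (M3) are inherited from the two outer terms. Inverting the left inequality gives (T1). For $q=-1$ we have $R_s(\varphi(a))=t^2R_t(a)-t$, which is operator monotone and operator convex in $a$. By the right inequality in (\ref{E:HA}), the left side of (T2) is therefore at most $0$.
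\end{proof}

\begin{example}\label{Ex:karcher}
Proposition \ref{P:between} applies to the Kubo-Ando means \cite{KA}. It also applies to the weighted Karcher mean $\Lambda$. Indeed, by \cite[Theorems 7.4 and 8.1]{La19} (see also \cite{LP}), in every unital $C^*$-algebra the equation $\sum_jw_j\log(x^{-1/2}a_jx^{-1/2})=0$ has a unique solution $x=\Lambda(\Ba)$ in $\Omega$, and this solution satisfies (\ref{E:HA}). Uniqueness gives (M1).
\end{example}

\begin{definition}
A \emph{mean iteration} is a map $F=(M_1,\ldots,M_k):\Omega^k\to\Omega^k$ whose coordinates are $k$-means. Its \emph{matrix} $W$ has the weight of $M_i$ as its $i$th row. We call $F$ \emph{admissible} if $W$ is regular and $M_1,\ldots,M_k$ have a common type.
\end{definition}

By Lemma \ref{L:comp} the iterate $F^n$ is a mean iteration with matrix $W^n$. The iteration (\ref{E:agm}) is admissible: both of its means have type $0$, and all entries of its matrix are $1/2$.

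\section{Two-Sided Orbits: Rigidity}
In this section we work in $\mathcal{B}(E)$. The first lemma is the monotonicity argument of \cite{NC}, run backward in time.

\begin{lemma}\label{L:past}
Let $W$ be regular with stationary weight $u$. Let $\Bx^{(n)}$, $n\in\mathbb{Z}$, be a norm bounded sequence of self-adjoint $k$-tuples with $\Bx^{(n+1)}\geq W\Bx^{(n)}$. Then $S_n=\sum_ju_jx_j^{(n)}$ has a strong limit $L$ as $n\to-\infty$, and $x_j^{(n)}\geq L$ for all $j$ and $n$. If $u_j>0$, then $x_j^{(n)}\to L$ strongly as $n\to-\infty$.
\end{lemma}

\begin{proof}
Since $uW=u$, we have $S_{n+1}\geq S_n$, so $L$ exists. For $m<n$ we have $x_j^{(n)}\geq(W^{n-m}\Bx^{(m)})_j$. As $m\to-\infty$, the difference between the right side and $S_m$ tends to $0$ in norm. Hence $x_j^{(n)}\geq L$. It follows that $0\leq u_j(x_j^{(n)}-L)\leq S_n-L$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{L:rigid}
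Let $y\leq x<s$ and $C>0$, and suppose that
$$R_s(x)-R_s(y)\leq C(x-y).$$
If $P$ is the spectral projection of $s-y$ for the interval $(0,\frac12C^{-1/2}]$, then $(x-y)P=0$.
\end{lemma}

\begin{proof}
Put $D=x-y$ and $T=s-y$. Two applications of (\ref{E:res}) give
$$R_s(x)-R_s(y)=T^{-1}DT^{-1}+T^{-1}DR_s(x)DT^{-1}\geq T^{-1}DT^{-1}.$$
Thus $0\leq D\leq C\,TDT$. Since $P$ commutes with $T$,
$$\Vert PDP\Vert\leq C\Vert TP\Vert^2\Vert PDP\Vert\leq\tfrac14\Vert PDP\Vert.$$
So $PDP=0$, and $DP=0$ because $D$ is positive.
\end{proof}

\begin{theorem}\label{T:liouville}
Let $F$ be admissible, and let $\Ba^{(n)}\in[\alpha,\beta]^k$ satisfy $\Ba^{(n+1)}=F(\Ba^{(n)})$ for all $n\in\mathbb{Z}$. Then all the operators $a_j^{(n)}$ are equal.
\end{theorem}

\begin{proof}
Let $q$ be the common type, let $C$ be a constant that serves for all the $M_i$, and put $x_j^{(n)}=\varphi(a_j^{(n)})$. By (T1), Lemma \ref{L:past} applies to this sequence. Let $L$ be the limit it provides, and let
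$$E_0=\{\xi\in E:(x_j^{(n)}-L)L^p\xi=0\mbox{ for all }j,\ n\mbox{ and all integers }p\geq0\}.$$
This is the largest $L$-invariant subspace on which every $x_j^{(n)}$ agrees with $L$. It is closed, and it reduces $L$ and all the $a_j^{(n)}$. We must show that $E_0=E$.

Suppose not. Restriction to $E_0^\perp$ is a unital $*$-homomorphism on the $C^*$-algebra generated by the orbit, so by (M1) the restricted sequence is again an orbit of $F$. Its limit is the restriction of $L$. We may therefore assume that $E\neq0$ and $E_0=0$.

Having made this reduction, set $\tau=\sup_n\Vert\Ba^{(n)}\Vert$ and $C'=C(2\tau)^{-2q}$. Let $\tau<t\leq2\tau$, $s=\varphi(t)$ and $\kappa(z)=C'z-R_s(z)$. Since $C'\geq Ct^{-2q}$, inequality (\ref{E:kappa}) shows that Lemma \ref{L:past} also applies to the bounded sequence of tuples $(\kappa(x_j^{(n)}))_j$. By the last assertion of that lemma for the original sequence, and the strong continuity of $R_s$, the sums $\sum_ju_j\kappa(x_j^{(n)})$ tend strongly to $\kappa(L)$ as $n\to-\infty$. Consequently each $x=x_j^{(n)}$ satisfies both $x\geq L$ and $\kappa(x)\geq\kappa(L)$. The second inequality reads
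\begin{equation}\label{E:both}
R_s(x)-R_s(L)\leq C'(x-L).
\end{equation}

By Lemma \ref{L:rigid}, every $x_j^{(n)}$ agrees with $L$ on the spectral subspace of $s-L$ for $(0,\frac12(C')^{-1/2}]$. This subspace is $L$-invariant, so it lies in $E_0=0$. Hence $\Vert R_s(L)\Vert\leq2\sqrt{C'}$. Inserting this in (\ref{E:both}) we obtain
$$\frac{1}{\varphi(t)-\varphi(\tau)}=\sup_{j,n}\Vert R_s(x_j^{(n)})\Vert\leq2\sqrt{C'}+C'\big(\varphi(\beta)-\varphi(\alpha)\big).$$
The right side does not depend on $t$, while the left side tends to infinity as $t$ decreases to $\tau$. This is a contradiction.
\end{proof}

\section{Convergence in General $C^*$-algebras}
If convergence were not uniform, slower and slower orbits could be assembled into a nonconstant two-sided orbit in a quotient algebra.

\begin{lemma}\label{L:uniform}
Let $F$ be admissible, $0<\alpha\leq\beta$ and $\ve>0$. There is an $N$ such that $\diam F^n(\Ba)\leq\ve$ for all $n\geq N$, all unital $C^*$-algebras $\A$ and all $\Ba\in[\alpha,\beta]^k$.
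\end{lemma}

\begin{proof}
Otherwise there are algebras $\A_\nu$, tuples $\Ba_\nu\in[\alpha,\beta]^k$ over $\A_\nu$ and integers $n_\nu\to\infty$ with $\diam F^{n_\nu}(\Ba_\nu)>\ve$. Let $\mathbb{B}$ be the quotient of the $C^*$-algebra of bounded sequences in $\prod_\nu\A_\nu$ by the ideal of sequences tending to $0$. For $n\in\mathbb{Z}$ let $\Bb^{(n)}\in\mathbb{B}^k$ be the class of the sequence $\big(F^{\max(0,n_\nu+n)}(\Ba_\nu)\big)_\nu$.

By (M1), $F$ acts termwise on sequences and commutes with the quotient map. For fixed $n$ we have $n_\nu+n\geq0$ for all large $\nu$, so $\Bb^{(n+1)}=F(\Bb^{(n)})$. By (M2), $\Bb^{(n)}\in[\alpha,\beta]^k$. Applying Theorem \ref{T:liouville} in a faithful unital representation of $\mathbb{B}$, we get $\diam\Bb^{(0)}=0$. This means that $\diam F^{n_\nu}(\Ba_\nu)\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{T:main}
Let $F$ be an admissible mean iteration. In any unital $C^*$-algebra and for any $\Ba\in\Omega^k$, the coordinates of $F^n(\Ba)$ converge in norm to a common limit $\Gamma(\Ba)\in\Omega$. There are constants $B$ and $\lambda\in(0,1)$, depending only on $F$, $\alpha$ and $\beta$, such that
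$$\Vert F^n(\Ba)_j-\Gamma(\Ba)\Vert\leq B\lambda^n\qquad\mbox{for all }\Ba\in[\alpha,\beta]^k\mbox{ and all }j,n.$$
If all the means in $F$ have the same weight, $\lambda^n$ may be replaced by $\lambda^{2^n}$.
\end{theorem}

\begin{proof}
We have $(W^l\Bz)_i-(W^l\Bz)_{i'}=\sum_j\big((W^l)_{ij}-(W^l)_{i'j}\big)(z_j-z_1)$. Since $W$ is regular, we can thus fix $l$ with
\begin{equation}\label{E:quarter}
\diam W^l\Bz\leq\tfrac14\diam\Bz\qquad\mbox{for all }\Bz\in\A^k.
\end{equation}
Let $c>0$ be a constant for (M3) on $[\alpha,\beta]^k$ that serves for all coordinates of $F$ and $F^l$, and put $d_n=\diam F^n(\Ba)\leq\beta-\alpha$. Then
\begin{equation}\label{E:local}
d_{n+l}\leq\tfrac14d_n+2cd_n^2,\qquad\Vert F^{n+1}(\Ba)-F^n(\Ba)\Vert\leq d_n+cd_n^2.
\end{equation}
Lemma \ref{L:uniform} gives an $N$, depending only on $F,\alpha,\beta$, with $d_n\leq1/(8c)$ for $n\geq N$. For these $n$ we have $d_{n+l}\leq d_n/2$. So $d_n$ decays geometrically, and by the second inequality in (\ref{E:local}) the sequence $F^n(\Ba)$ converges geometrically to a tuple of diameter $0$ in $[\alpha,\beta]^k$.

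If the rows of $W$ are equal, then $d_{n+1}\leq2cd_n^2$, whence $2cd_{N+m}\leq2^{-2^m}$. This gives the last assertion with $\lambda=2^{-2^{-N}}$.
\end{proof}

We call $\Gamma$ the \emph{compound mean} of $F$.

\begin{corollary}\label{C:power}
Let $F$ be a mean iteration with regular matrix. The conclusions of Theorem \ref{T:main} hold in each of the following cases.
\begin{itemize}
\item[(1)] The coordinates of $F$ are finite composites of power means, and any two distinct exponents occurring in $F$ have sum $\geq0$. In particular, all exponents may be arbitrary nonnegative numbers.
\item[(2)] The coordinates of $F$ are finite composites of power means, and any two distinct exponents occurring in $F$ have sum $\leq0$.
\item[(3)] The coordinates of $F$ are finite composites of Kubo-Ando means, Karcher means and power means with exponents $\geq1$.
\end{itemize}
\end{corollary}

\begin{proof}
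In case (1) let $q$ be the least of $0$ and the exponents. Every exponent $r$ then satisfies $r=q$ or $r\geq-q$, so $F$ is admissible by Proposition \ref{P:power} and Lemma \ref{L:comp}. Conjugating $F$ by $a\mapsto a^{-1}$ changes the signs of the exponents and keeps the weights. Since inversion is Lipschitz on order intervals, this reduces (2) to (1). In case (3) all the means have type $-1$.
\end{proof}

\begin{corollary}\label{C:agm}
In any unital $C^*$-algebra the sequences {\rm(\ref{E:agm})} converge in norm to a common limit. The same is true for the iteration
$$a_{n+1}=\Big(\frac{a_n^p+b_n^p}{2}\Big)^{1/p},\qquad b_{n+1}=\Big(\frac{a_n^r+b_n^r}{2}\Big)^{1/r}$$
for all real $p$ and $r$, with exponent $0$ interpreted as in Example \ref{Ex:power}.
\end{corollary}

\begin{proof}
Either $p+r\geq0$ or $p+r\leq0$.
\end{proof}

\begin{example}
Write $a\diamond b=\exp\frac12(\log a+\log b)$. The operator version of Borchardt's iteration sends $(a,b,c,d)$ to
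$$\Big(\frac{a+b+c+d}{4},\ \frac{a\diamond b+c\diamond d}{2},\ \frac{a\diamond c+b\diamond d}{2},\ \frac{a\diamond d+b\diamond c}{2}\Big).$$
Its exponents are $0$ and $1$, and all entries of its matrix are $1/4$. It therefore converges in norm, with error at most $B\lambda^{2^n}$.
\end{example}

\section{Analyticity}
In this section the algebra $\A$ is fixed. We view $\Omega$ as an open subset of the real Banach space of self-adjoint elements, whose complexification is $\A$. Power means and their composites are real analytic by the holomorphic functional calculus.

\begin{theorem}\label{T:analytic}
If $F$ is admissible and real analytic on $\Omega^k$, then its compound mean $\Gamma:\Omega^k\to\Omega$ is real analytic.
\end{theorem}

\begin{proof}
We have $\Gamma=\Gamma\circ F^n$ for every $n$, and $F^n(\Ba)$ converges to a point $\Bb=(b,\ldots,b)$ with $b\in\Omega$. It is therefore enough to show that $\Gamma$ is analytic on a neighborhood of each such $\Bb$.

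Take $l$ as in (\ref{E:quarter}). The map $F^l$ extends to a holomorphic map $G$, with bounded second derivative, on a ball $U\subseteq\A^k$ of some radius $\rho$ about $\Bb$. For self-adjoint $z$ near $b$, condition (M3) gives
$$G(z,\ldots,z)=(z,\ldots,z),\qquad DG(z,\ldots,z)=W^l.$$
Both sides of these equations are holomorphic in $z$. By the identity theorem they hold for all $z\in\A$ with $\Vert z-b\Vert<\rho$. Taylor's formula at $(z_1,\ldots,z_1)$ now yields a constant $c$ with $\Vert G(\Bz)-W^l\Bz\Vert\leq c(\diam\Bz)^2$ on $U$. Thus if $\Bz\in U$ and $c\diam\Bz\leq1/8$, then
$$\diam G(\Bz)\leq\tfrac12\diam\Bz,\qquad\Vert G(\Bz)-\Bz\Vert\leq2\diam\Bz.$$

Choose $\eta>0$ with $9\eta<\rho$ and $16c\eta\leq1$, and let $\Vert\Bz-\Bb\Vert<\eta$. By induction $G^n(\Bz)$ stays within $9\eta$ of $\Bb$ and has diameter at most $2^{1-n}\eta$. So the holomorphic maps $G^n$ converge uniformly on the ball of radius $\eta$ about $\Bb$. Their limit is holomorphic, and on self-adjoint tuples each of its coordinates is $\Gamma$.
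\end{proof}

\begin{remark}
The limit is real analytic in all three cases of Corollary \ref{C:power}. Case (2) follows from case (1) by inversion. For case (3) we need the Karcher mean to be jointly analytic, and the argument given in \cite[Section 6]{La19} for one variable shows this. We may assume $w_k>0$. The analytic map on $\Omega^k$ that fixes $a_1,\ldots,a_{k-1}$ and replaces the last coordinate $x$ by
$$x^{1/2}\exp\Big(-w_k^{-1}\sum_{j<k}w_j\log(x^{-1/2}a_jx^{-1/2})\Big)x^{1/2}$$
has the inverse $\Ba\mapsto(a_1,\ldots,a_{k-1},\Lambda(\Ba))$. This inverse is locally Lipschitz, because $\Lambda$ is nonexpansive for the Thompson metric. By \cite{La18}, an analytic homeomorphism between open subsets of Banach spaces with locally Lipschitz inverse has an analytic inverse.
\end{remark}

\section{The Arithmetic-Geometric Mean: Rate of Convergence}
Lemma \ref{L:uniform} gives no value for $N$. For the iteration (\ref{E:agm}) we now obtain one by descending through the spectrum of the limit in thin layers. This section does not depend on Sections 4--6.

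We represent $\A$ faithfully on a Hilbert space $E$. Since (\ref{E:agm}) commutes with multiplication by positive scalars, we may assume $1\leq a_0,b_0\leq e^K$, where $K\geq1$. For $n\geq0$ put $x_n=\log a_{n+1}$ and $y_n=\log b_{n+1}$. By (T1) for the arithmetic mean,
$$0\leq y_n\leq x_n\leq K,\qquad y_{n+1}=\tfrac12(x_n+y_n),\qquad e^{x_{n+1}}=\tfrac12(e^{x_n}+e^{y_n}).$$
As in \cite{NC}, $y_n$ increases strongly to an operator $L$ with $0\leq L\leq K$. Set $X_n=x_n-y_n$ and $G_n=L-y_n$. Then $0\leq G_{n+1}\leq G_n\leq K$, and
\begin{equation}\label{E:G}
\sum_{m\geq n}X_m=2G_n,\qquad x_n-L=G_n-2G_{n+1},
\end{equation}
the series converging strongly. Let $P_t$ be the spectral projection of $L$ for $(t,\infty)$, and let $\delta=1/(72K)$.

\begin{lemma}\label{L:layer}
Let $0\leq t\leq K$ and $B\geq1$. If $\Vert P_tG_nP_t\Vert\leq B(3/4)^n$ for all $n\geq0$, then $\Vert P_{t-\delta}G_nP_{t-\delta}\Vert\leq e^{15K}B(3/4)^n$ for all $n\geq0$.
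\end{lemma}

\begin{proof}
Put $P=P_t$, $Q=1-P$ and $\ve_n=9Ke^KB(3/4)^n$. We may assume $Q\neq0$. A hat will denote compression to the range of $Q$. Thus
$$0\leq\hat y_n\leq\hat x_n\leq K,\qquad\hat y_{n+1}=\tfrac12(\hat x_n+\hat y_n),\qquad\hat y_n\leq\hat L\leq t.$$

We first show that the compressed sequence is nearly an orbit. Let $z$ be $x_n$ or $y_n$. Since $PLQ=0$ and $\Vert PG_n\Vert^2\leq K\Vert PG_nP\Vert$, it follows from (\ref{E:G}) that $\Vert PzQ\Vert^2\leq9KB(3/4)^n$. Write $z=z'+z''$ with $z'=PzP+QzQ$. Then $\Vert z''\Vert=\Vert PzQ\Vert$, and $z'-z''$ is the conjugate of $z$ by the unitary $Q-P$. In particular $z'\pm z''\leq K$, and $e^{z'+z''}$ and $e^{z'-z''}$ have the same compression. By (\ref{E:exp}), the compression of $e^z$ is within $\ve_n/2$ of $e^{\hat z}$. Setting $v_n=\log\frac12(e^{\hat x_n}+e^{\hat y_n})$ and using (\ref{E:log}), we conclude that
\begin{equation}\label{E:approx}
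\Vert\hat x_{n+1}-v_n\Vert\leq\Vert e^{\hat x_{n+1}}-e^{v_n}\Vert\leq\ve_n.
\end{equation}

Next we bound $\hat x_n$ from above. The numbers $p_n=\Vert e^{\hat x_n}\Vert-e^t$ satisfy $p_0\leq\ve_0$ and, by (\ref{E:approx}), $p_{n+1}\leq\frac12p_n+\ve_n$. By induction $p_n\leq4\ve_n$, and so $\hat x_n\leq t+4\ve_n$. Let $n_0$ be the first index with $4\ve_{n_0}\leq\delta$. Since $4\ve_0>\delta$,
\begin{equation}\label{E:early}
\ve_n\geq3\delta/16\qquad\mbox{for }n\leq n_0.
\end{equation}
Put $s=t+2\delta$. For $n\geq n_0$ the operators $\hat x_n$, $\hat y_n$, $v_n$ and $\hat L$ are all at most $s-\delta$.

For $n\geq n_0$ let $Y_n=R_s(\hat x_n)-R_s(\hat y_n)$, so that $0\leq Y_n\leq\delta^{-1}$. Proposition \ref{P:power} for the arithmetic mean, with $\pi^{-2}$ enlarged to $1$, gives
$$R_s(v_n)\leq R_s(\hat y_n)+\tfrac12Y_n+(v_n-\hat y_{n+1}).$$
We replace $v_n$ by $\hat x_{n+1}$ on both sides, at a total cost of at most $2\delta^{-2}\ve_n$ by (\ref{E:approx}), and use $R_s(\hat y_n)\leq R_s(\hat y_{n+1})$. The result is
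\begin{equation}\label{E:Y}
Y_{n+1}\leq\tfrac12Y_n+\hat X_{n+1}+2\delta^{-2}\ve_n.
\end{equation}
Summing this and using (\ref{E:G}), we find for every $N\geq n$ that
$$\frac12\sum_{m=n}^NY_m\leq Y_n+2\hat G_{n+1}+8\delta^{-2}\ve_n\leq\delta^{-1}+2K+2\delta^{-1}\leq4\delta^{-1}.$$
So $Z_n=\frac12\sum_{m\geq n}Y_m$ converges strongly and $Z_n\leq4\delta^{-1}$. Summing (\ref{E:Y}) to infinity gives
\begin{equation}\label{E:Z}
Z_{n+1}\leq\tfrac12Z_n+\hat G_{n+1}+4\delta^{-2}\ve_n.
\end{equation}

We now bound $\hat G_n$ in terms of $Z_n$. By operator convexity, $R_s(\hat y_{m+1})-R_s(\hat y_m)\leq\frac12Y_m$. Hence, with $T=s-\hat L\geq\delta$,
\begin{align*}
Z_n&\geq R_s(\hat L)-R_s(\hat y_n)=T^{-1}-(T+\hat G_n)^{-1}\\
&=T^{-1}\hat G_n^{1/2}\big(1+\hat G_n^{1/2}T^{-1}\hat G_n^{1/2}\big)^{-1}\hat G_n^{1/2}T^{-1}\\
&\geq(1+K/\delta)^{-1}\,T^{-1}\hat G_nT^{-1}.
\end{align*}
The projection $\Pi=P_{t-\delta}-P_t\leq Q$ commutes with $T$, and $\Vert T\Pi\Vert\leq3\delta$. Writing $\zeta_n=\Vert\Pi Z_n\Pi\Vert$, we therefore have
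\begin{equation}\label{E:gain}
\Vert\Pi G_n\Pi\Vert\leq9\delta^2(1+K/\delta)\zeta_n\leq18K\delta\,\zeta_n=\tfrac14\zeta_n.
\end{equation}

Compressing (\ref{E:Z}) by $\Pi$ and using (\ref{E:gain}) at the index $n+1$ gives
$$\zeta_{n+1}\leq\tfrac23\zeta_n+\tfrac{16}{3}\delta^{-2}\ve_n.$$
By (\ref{E:early}) we have $\zeta_{n_0}\leq4\delta^{-1}\leq64\delta^{-2}\ve_{n_0}$, and induction yields $\zeta_n\leq64\delta^{-2}\ve_n$ for $n\geq n_0$. Thus $\Vert\Pi G_n\Pi\Vert\leq16\delta^{-2}\ve_n$ for $n\geq n_0$. The same bound holds for $n<n_0$, since its right side is then at least $3\delta^{-1}\geq K$. Finally,
\begin{align*}
\Vert P_{t-\delta}G_nP_{t-\delta}\Vert&=\Vert G_n^{1/2}(P+\Pi)G_n^{1/2}\Vert\leq\Vert PG_nP\Vert+\Vert\Pi G_n\Pi\Vert\\
&\leq(1+144\cdot72^2K^3e^K)B(3/4)^n,
\end{align*}
and $1+144\cdot72^2K^3e^K\leq10^6K^3e^K\leq e^{15K}$ for $K\geq1$.
\end{proof}

\begin{theorem}\label{T:rate}
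Let $a_0,b_0\in[\alpha,\beta]$ in a unital $C^*$-algebra, and let $K=\max\{1,\log(\beta/\alpha)\}$. The sequences {\rm(\ref{E:agm})} have a common norm limit $\Gamma$, and for all integers $m\geq0$ and $n\geq4000K^3+m$,
$$\max\big\{\Vert\log a_n-\log\Gamma\Vert,\ \Vert\log b_n-\log\Gamma\Vert\big\}\leq3\cdot2^{-2^m}.$$
\end{theorem}

\begin{proof}
We rescale as above. Since $P_K=0$, the hypothesis of Lemma \ref{L:layer} holds for $t=K$ and $B=1$. After at most $73K^2$ applications of the lemma we reach a negative $t$, for which $P_t=1$. Therefore
$$\Vert G_n\Vert\leq\exp(1095K^3)(3/4)^n.$$
By (\ref{E:G}), $-G_n\leq x_n-L\leq G_n$. So $x_n$ and $y_n$ are both within $\Vert G_n\Vert$ of $L$, and $\Gamma=e^L$ is the norm limit of both sequences.

Put $d_n=\frac18e^K\Vert X_n\Vert\leq\frac14e^K\Vert G_n\Vert$ and $n_1=\lceil3900K^3\rceil$. Since $3900\log(4/3)>1096$, we have $d_{n_1}\leq\frac12$. By (\ref{E:log}) and (\ref{E:exp}),
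$$\Vert X_{n+1}\Vert\leq\big\Vert\tfrac12(e^{x_n}+e^{y_n})-e^{(x_n+y_n)/2}\big\Vert\leq\tfrac18e^K\Vert X_n\Vert^2,$$
that is, $d_{n+1}\leq d_n^2$. Hence $d_{n_1+m}\leq2^{-2^m}$, and $\Vert X_n\Vert$ at least halves at each step from $n_1$ on. By (\ref{E:G}),
$$\Vert G_{n_1+m}\Vert\leq\Vert X_{n_1+m}\Vert\leq8e^{-K}2^{-2^m}\leq3\cdot2^{-2^m}.$$
This completes the proof, because $G_n$ decreases and $n\geq4000K^3+m$ implies $n-1\geq n_1+m$.
\end{proof}

We have not tried to optimize the constant or the power of $K$.

\section{Properties of the Compound Mean}
Uniform convergence transfers the basic properties of $F$ to its limit. In particular, the construction can be repeated with compound means as ingredients.

\begin{theorem}\label{T:props}
Let $F$ be an admissible mean iteration whose means have type $q$ and whose matrix has stationary weight $u$. Its compound mean has the following properties.
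\begin{itemize}
\item[(P1)] $($Closure$)$ $\Gamma$ is a mean of type $q$ with weight $u$.
\item[(P2)] $($Subalgebras$)$ $\Gamma(\Ba)$ lies in the $C^*$-algebra generated by $a_1,\ldots,a_k$.
\item[(P3)] $($Ideals$)$ If every $a_j-b_j$ lies in a closed two-sided ideal, for example the compact operators, then so does $\Gamma(\Ba)-\Gamma(\Bb)$.
\item[(P4)] $($Invariance$)$ If $F$ is norm continuous, then $\Gamma$ is the only norm continuous map $\Omega^k\to\Omega$ with $\Gamma\circ F=\Gamma$ and $\Gamma(a,\ldots,a)=a$.
\item[(P5)] $($Strong continuity$)$ If the coordinates of $F$ are composites of power means and $\A=\mathcal{B}(E)$, then $\Gamma$ is continuous on $[\alpha,\beta]^k$ for the strong operator topology.
\end{itemize}
\end{theorem}

\begin{proof}
(P1) By the proof of Lemma \ref{L:comp}, the coordinates of all the $F^n$ satisfy (T1) and (T2) with one constant $C$. Their weights tend to $u$, so (M1), (M2), (T1) and (T2) pass to the limit. For (M3) we use the notation of the proof of Theorem \ref{T:main}. Since $uW=u$, the element $\sum_ju_jF^n(\Ba)_j$ changes by at most $cd_n^2$ from step $n$ to step $n+1$. Hence
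$$\Big\Vert\Gamma(\Ba)-\sum_ju_ja_j\Big\Vert\leq c\sum_{n\geq0}d_n^2.$$
We always have $d_{n+1}\leq(1+2c\beta)d_n$. If $d_0\leq1/(8c)$, then also $d_{ml}\leq2^{-m}d_0$ by (\ref{E:local}), so the sum is $O(d_0^2)$. If $d_0>1/(8c)$, the left side is at most $\beta\leq64c^2\beta d_0^2$.

(P2), (P3) Apply (M1) to the inclusion map and to the quotient map.

(P4) The map $\Gamma$ is a locally uniform limit of continuous maps. If $\Gamma'$ also has the stated properties, then $\Gamma'(\Ba)=\lim_n\Gamma'(F^n(\Ba))=\Gamma(\Ba)$.

(P5) The continuous functional calculus is strongly continuous on order intervals. So each $F^n$ is strongly continuous on $[\alpha,\beta]^k$, and this property is preserved by limits that are uniform in norm.
\end{proof}

\begin{remark}
Corollary \ref{C:power} does not cover every set of exponents. The simplest case it omits is the iteration of three variables by their power means with exponents $1$, $0$ and $-1$. We do not know whether that iteration converges in every unital $C^*$-algebra.
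\end{remark}

\section{Appendix}
Here we prove the concavity result used in Proposition \ref{P:power}. The integral formula (\ref{E:recip}) below is classical in the case of the logarithm.

\begin{lemma}\label{L:concave}
Let $g(y)=\log y$, or $g(y)=1-y^{-\theta}$ with $0<\theta\leq1$. Let $C_0=\pi^{-2}$ in the first case. In the second case let $C_0=(\sin\pi\theta)^{-2}$ if $\theta<1$, and $C_0=1$ if $\theta=1$. Then $g$ and $C_0g+1/g$ are operator concave on $(0,1)$.
\end{lemma}

\begin{proof}
The functions $-(1-y)^{-1}$ and $-(y+v)^{-1}$, $v\geq0$, are operator concave on $(0,1)$. This settles the case $\theta=1$, where $1/g(y)=1-(1-y)^{-1}$.

In the other cases $g$ extends holomorphically to $\mathbb{C}\setminus(-\infty,0]$. Its only zero there is a simple zero at $1$, with $g'(1)>0$. Its boundary value from above at $-v$, for $v>0$, is
$$g_+(v)=\log v+i\pi\qquad\mbox{or}\qquad g_+(v)=1-v^{-\theta}e^{-i\pi\theta}.$$
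In both cases $\omega(v)=\pi^{-1}\operatorname{Im}g_+(v)$ is positive and $|g_+(v)|^{-2}\leq C_0$. For the second case, note that the distance from $1$ to the line $\mathbb{R}e^{-i\pi\theta}$ is $\sin\pi\theta$. The standard formulas for $\log y$ and $y^{-\theta}$ read
\begin{equation}\label{E:g}
g(y)=\int_0^\infty\Big(\frac1{1+v}-\frac1{y+v}\Big)\omega(v)\,dv,
\end{equation}
so $g$ is operator concave.

Let $\ell=0$ for the logarithm and $\ell=1$ otherwise. The function
$$f(z)=\frac1{g(z)}-\ell-\frac1{g'(1)(z-1)}$$
is holomorphic on the slit plane, is bounded near $0$, and tends to $0$ uniformly as $|z|\to\infty$. Its boundary values on the two sides of the slit are continuous and conjugate, and the upper one has imaginary part $-\pi\omega(v)|g_+(v)|^{-2}$ at $-v$. Cauchy's formula on a keyhole contour therefore gives, for $0<y<1$,
\begin{equation}\label{E:recip}
\frac1{g(y)}=\ell-\frac1{g'(1)(1-y)}+\int_0^\infty\frac{\omega(v)}{|g_+(v)|^2}\,\frac{dv}{y+v}.
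\end{equation}
The integral converges for every $y>0$. Combining (\ref{E:g}) and (\ref{E:recip}), we see that $C_0g(y)+1/g(y)$ differs by a constant from
$$-\frac1{g'(1)(1-y)}+\int_0^\infty\Big(\frac1{1+v}-\frac1{y+v}\Big)\big(C_0-|g_+(v)|^{-2}\big)\omega(v)\,dv.$$
Since $C_0-|g_+(v)|^{-2}\geq0$, this function is operator concave on $(0,1)$.
\end{proof}

\end{document}
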